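\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem*{notation*}{Notation}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathbb P}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\rat}{\operatorname{RatCurves}^{\mathrm n}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\td}{\operatorname{td}}
\numberwithin{equation}{section}

\begin{document}

\title[Quadric bundles via Riemann--Roch]{Recognizing quadric bundles by means of the Riemann--Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of Araujo's theorem that an unsplit covering family of rational curves whose variety of minimal rational tangents is a positive dimensional hyperquadric in its span comes from a quadric bundle, away from a set of codimension two. A short Riemann--Roch computation takes the place of Mok's recognition theorem.
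\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a uniruled smooth complex projective variety. An irreducible component $H$ of the space $\rat(X)$ of rational curves on $X$ is a \emph{covering family} if its members fill a dense subset of $X$. A covering family is \emph{unsplit} if it is proper, and \emph{minimal} if its members through a general point $x$ form a proper family. The closure of the set of tangent directions of these members at $x$ is the \emph{variety of minimal rational tangents} $\cC_x\subset\p(T_xX)$.

When $\cC_x$ has small degree, it says a great deal about $X$. Cho, Miyaoka and Shepherd-Barron \cite{CMSB} proved that $\cC_x=\p(T_xX)$ happens only on projective space. Araujo \cite{Ara06} showed that if $\cC_x$ is a linear subspace, then a dense open subset of $X$ is a projective space bundle. In degree two the basic result is the following case of Mok's recognition theorem.

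\begin{thm}[\cite{Mok}]\label{mok}
Let $X$ be a smooth complex projective variety of Picard number $1$ with a minimal covering family of rational curves. If $\cC_x$ is a smooth hyperquadric of positive dimension in $\p(T_xX)$ for general $x$, then $X$ is a hyperquadric.
\end{thm}

Building on this, Araujo treated varieties of any Picard number. Following her, we call a flat projective morphism of quasi-projective varieties a \emph{quadric bundle} if each fiber is an integral, possibly singular, hyperquadric.

\begin{mainthm}[\cite{Ara09}]
Let $H$ be an unsplit covering family of rational curves on a smooth complex projective variety $X$. Assume that, for general $x\in X$, the variety $\cC_x$ has positive dimension and is a hyperquadric in the linear subspace of $\p(T_xX)$ that it spans.

Then there is a quadric bundle $\pi^\circ:X^\circ\to Y^\circ$, where $Y^\circ$ is smooth and quasi-projective and $X^\circ\subset X$ is open with complement of codimension at least $2$, such that each member of $H$ that meets $X^\circ$ is a line in a fiber of $\pi^\circ$.
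\end{mainthm}

The proof in \cite{Ara09} has three stages. First, Frobenius' theorem and results of Hwang and Mok show that the spans of the $\cC_x$ form a foliation, whose leaves are the fibers of the quotient of $X$ by $H$. Next, Theorem~\ref{mok} identifies the general fiber. This is the deep step, and it rests on the differential geometry of $G$-structures \cite{HM97}. Finally, the special fibers are studied over a general curve in the base, using the Graber--Harris--Starr theorem and a theorem of Fujita.

Our purpose is to give a simpler proof. We start from the same general facts about families of rational curves as \cite{Ara09}. Beyond these, the main tools are Kodaira vanishing and the Hirzebruch--Riemann--Roch formula. We use no integrability theorem and no $G$-structures, and we quote no characterization of quadrics or of quadric bundles. In particular, Theorem~\ref{mok} is reproved along the way.

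The idea is the following. Suppose that $X$ has Picard number $1$ and dimension $n$, and that $\cC_x$ is a smooth quadric of dimension $n-2$. The curves through $x$ sweep out a divisor, of some degree $d$ on the members of $H$, and the whole difficulty is to show that $d=1$. This divisor is the image of a cone over $\cC_x$. Restricting the Todd class of $X$ to the base of the cone, we find that $d$ times the Hilbert polynomial of $X$ differs from the Hilbert polynomial of a quadric by a polynomial of degree at most one. Kodaira vanishing gives three values of this difference, and they lie on a line only if $d=1$.

\begin{remarks}
{\bf (1)} Several ingredients are borrowed. Lemma~\ref{osc} is Mok's observation \cite{Mok} that the second fundamental form of $\cC_x$ is constant along a standard curve. Chern classes of $X$ were related to those of the family of curves through $x$ by Druel \cite{Dru} and by Araujo and Castravet \cite{AC}. The use of Kodaira vanishing to find a Hilbert polynomial is as in Kobayashi and Ochiai \cite{KO}. Lemma~\ref{degree2} goes back to \cite{KO} and \cite{Fuj}, and the divisor used in Proposition~\ref{limit} comes from \cite{Ara09}. We prove what we need from each of these sources. The step that we have not found in the literature is the comparison of Hilbert polynomials in Proposition~\ref{RR}.

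\noindent{\bf (2)} Hwang \cite{Hwa13} has studied the case where $\cC_x$ is a smooth hypersurface of any degree. Dedieu and H\"oring \cite{DH} characterize quadrics by a lower bound on the anticanonical degrees of all rational curves. Their proof ends with an appeal to Theorem~\ref{mok}.
\end{remarks}

Section~\ref{sec:families} states the general facts that we quote. Section~\ref{sec:vmrt} contains the Riemann--Roch argument. The Main Theorem is deduced in Section~\ref{sec:bundles}.

\begin{notation*}
All varieties are complex, and $\p(V)$ is the space of lines in $V$. A general point is a point of a suitable dense open subset. We write $Q_n\subset\p^{n+1}$ for the smooth hyperquadric, and $X_y$ for the scheme-theoretic fiber of a morphism $X\to Y$ over $y$.
\end{notation*}

\section{Minimal families and their quotients}\label{sec:families}

Let $H$ be a minimal covering family on a smooth projective variety $X$ of dimension $N$. Let $p:U\to H$ be the universal $\p^1$-bundle and $\eta:U\to X$ the evaluation morphism. We regard a member of $H$ as a fiber $\ell$ of $p$, together with the map $f=\eta|_\ell$, which is birational onto its image. Nothing in this section is specific to quadrics.

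\begin{say}[{\bf Free curves}]\label{free}
See \cite[II.2--II.3]{Kol}. A rational curve $f:\p^1\to X$ is \emph{free} if $H^1(f^*T_X(-1))=0$. A free curve belongs to only one component of $\rat(X)$, and that component is a covering family. Along a free member of $H$, both $U$ and $\eta$ are smooth. All members of $H$ through a general point are free. A general member avoids any given closed subset of codimension at least $2$ in $X$.

If a free member is immersed, with normal bundle $N_f$, then the normal bundle of $\ell$ in $U$ is $H^0(N_f)\otimes\cO_\ell$, and $d\eta$ induces the evaluation map
\begin{equation}\label{ev}
H^0(N_f)\otimes\cO_\ell\longrightarrow N_f.
\end{equation}
\end{say}

\begin{say}[{\bf The tangent map}]\label{tangent}
Let $x\in X$ be general. Then $\tilde H_x=\eta^{-1}(x)$ is smooth and projective, say of dimension $m$, and it is the normalization of the family of members through $x$.
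\begin{enumerate}
\item Taking the tangent direction at $x$ defines a finite birational morphism $\tau_x:\tilde H_x\to\cC_x$. Thus $\tau_x$ is the normalization of $\cC_x$ (\cite[Theorem 3.4]{Keb}, \cite[Theorem 1]{HM04}).
\item If $\tau_x$ is an immersion, then every member through $x$ is \emph{standard}. This means that $f$ is an immersion and $N_f\cong\cO(1)^{\oplus m}\oplus\cO^{\oplus (N-1-m)}$ (\cite[Proposition 2.7]{Ara06}).
\item If $\cC_x$ is a union of linear subspaces, then its irreducible components are pairwise disjoint (\cite[Proposition 2.2]{Hwa07}, \cite[Lemma 2.8]{ADK}).
\end{enumerate}
\end{say}

\begin{say}[{\bf The quotient by an unsplit family}]\label{quotient}
Suppose that $H$ is unsplit. Then there are an open subset $X^\circ\subset X$ with complement of codimension at least $2$, a smooth quasi-projective variety $Y^\circ$, and a proper surjective equidimensional morphism $\pi^\circ:X^\circ\to Y^\circ$ with integral fibers, such that each fiber is an equivalence class for the relation of being joined by a chain of members of $H$ \cite[Lemma 2.2]{ADK}. If moreover $\tilde H_x$ is irreducible for general $x$, then the general fiber is a Fano manifold of Picard number $1$ \cite[Proposition 2.3]{ADK}.
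\end{say}

\section{Quadrics as varieties of minimal rational tangents}\label{sec:vmrt}

\begin{notation}\label{setup}
Let $X$ and $H$ be as in Section~\ref{sec:families}. Assume that, for general $x$, the variety $\cC_x$ is a hyperquadric in its span $\p(E_x)$, where $E_x\subset T_xX$ has dimension $n\geq3$.

By \ref{tangent}(3), $\cC_x$ is not a pair of hyperplanes. Hence it is an integral quadric, and so it is normal. By \ref{tangent}(1), $\tau_x$ is an isomorphism, and therefore
\[
\tilde H_x\cong\cC_x\cong Q_{n-2}.
\]
By \ref{tangent}(2), all members through $x$ are standard, with $m=n-2$. In particular $-K_X\cdot\ell=n$ for every member $\ell$ of $H$.

On the open subset of $U$ formed by the standard curves, let $\Lambda\subset\eta^*T_X$ be the line subbundle tangent to the curves, and let $V=\ker d\eta$. Take a point $u$ of this open set and put $y=\eta(u)$. Choose a local generator $v$ of $\Lambda$, and local analytic coordinates $s=(s_1,\dots,s_{n-2})$ along the fibers of $\eta$. On $\eta^{-1}(y)$, the section $v$ is a function $v(s)$ with values in the fixed vector space $T_yX$. Denote its partial derivatives at $u$ by $v_i$ and $v_{ij}$, and set
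\[
T^1_u=\langle v,v_i\rangle\ \subset\ T^2_u=\langle v,v_i,v_{ij}\rangle\ \subset\ T_yX.
\]
These spaces do not depend on the choices. If $y$ is general, then $[v(s)]$ is a local parametrization of the smooth quadric $\cC_y$, so $\dim T^1_u=n-1$ and $T^2_u=E_y$.
\end{notation}

\begin{lemma}\label{osc}
Let $\ell$ be a general member of $H$. The spaces $T^1_u$ and $T^2_u$, for $u\in\ell$, form subbundles of $f^*T_X$, and
\[
T^2/T^1\cong\cO_\ell,\qquad f^*T_X/T^2\cong\cO_\ell^{\oplus (N-n)}.
\]
\end{lemma}

\begin{proof}
We have $\Lambda|_\ell\cong\cO(2)$. The bundle $V|_\ell$ is isomorphic to the kernel of \eqref{ev}, which is $\cO(-1)^{\oplus (n-2)}$.

The rule $\partial_i\otimes v\mapsto v_i$ defines a homomorphism $(V\otimes\Lambda)|_\ell\to N_f$. Its source is $\cO(1)^{\oplus (n-2)}$, so it maps to the summand $\cO(1)^{\oplus (n-2)}$ of $N_f$ by a constant matrix. Looking at a general point of $\ell$, we see that this matrix is invertible. Hence $T^1$ is a subbundle and $f^*T_X/T^1$ is trivial.

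Likewise, $\partial_i\partial_j\otimes v\mapsto v_{ij}$ defines a homomorphism $(\sym^2V\otimes\Lambda)|_\ell\to f^*T_X/T^1$, whose image at $u$ is $T^2_u/T^1_u$. Both bundles are trivial, so this map too is a constant matrix. Its rank is $1$, as we see at a general point.
\end{proof}

In the rest of this section $X$ has Picard number $1$. Since $-K_X\cdot\ell>0$, it is then a Fano manifold. Thus $H^k(\cO_X)=0$ for $k>0$, and $\pic(X)\cong H^2(X,\z)\cong\z$.

\begin{lemma}\label{M}
In the setting of Notation~\ref{setup}, suppose that $X$ has Picard number $1$. Then $\dim X=n$, and there is a line bundle $M$ on $X$ with $M\cdot\ell=2$.
\end{lemma}

\begin{proof}
The map $x\mapsto E_x$ is a rational section of a Grassmann bundle. So it defines a subbundle $E\subset T_X$ outside a closed set of codimension at least $2$. A general $\ell$ avoids this set, and $f^*E=T^2$ because these subbundles agree generically. By Lemma~\ref{osc}, the line bundle on $X$ extending $\det(T_X/E)^*$ has degree $0$ on $\ell$, so it is trivial. The inclusion $\det(T_X/E)^*\subset\Omega_X^{N-n}$ now gives a nonzero holomorphic $(N-n)$-form, which extends to all of $X$. Since $h^0(\Omega^k_X)=h^k(\cO_X)=0$ for $k>0$, we get $N=n$.

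In the same way, the equations of the quadrics $\cC_x$ define a line subbundle of $\sym^2\Omega_X$ outside a closed set of codimension at least $2$. Let $M^{-1}$ be its extension to a line bundle on $X$. We obtain a symmetric bilinear form $q$ on $T_X$ with values in $M$, and $q_y\neq0$ at every point $y$ of a general member $\ell$. The identity $q(v,v)=0$ holds over general points of $X$, hence wherever $v$ is defined. Differentiating it along a fiber of $\eta$ gives
\begin{equation}\label{diff}
q(v,v_i)=0,\qquad q(v_i,v_j)=-q(v,v_{ij}).
\end{equation}
Thus $q$ induces a homomorphism
\[
\cO(2)\cong\Lambda|_\ell\otimes(f^*T_X/T^1)\longrightarrow f^*M,
\]
and it suffices to show that this has no zero.

Suppose that it vanishes at $u$, and let $y=\eta(u)$. Then $q_y(v,\cdot)=0$ at $u$, so by \eqref{diff} the form $q_y$ vanishes on the hyperplane $T^1_u$. As a quadratic form, $q_y$ is therefore a product of two nonzero linear forms. One of them vanishes identically on the germ $v(s)$, and hence on $T^2_u$. But $T^2_u=T_yX$ by Lemma~\ref{osc}, a contradiction.
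\end{proof}

We come to the main step.

\begin{prop}\label{RR}
In the setting of Notation~\ref{setup}, suppose that $X$ has Picard number $1$. Then $X$ carries an ample line bundle $L$ with $L^n=2$ and $h^0(L)=n+2$.
\end{prop}

\begin{proof}
By Lemma~\ref{M}, $\dim X=n$. Put $h=c_1(X)/n\in H^2(X,\q)$, so that $h\cdot\ell=1$, and let
\[
P(t)=\int_X \exp(th)\,\td(X).
\]
By Riemann--Roch, a line bundle of degree $a$ on $\ell$ has Euler characteristic $P(a)$. We shall compare $P$ with the Hilbert polynomial $P_0(t)=\chi(Q_n,\cO(t))$.

\smallskip\noindent\emph{Step 1: the base of the cone.}
Fix a general point $x$. Put $Q=\tilde H_x\cong Q_{n-2}$ and $\lambda=c_1(\cO_Q(1))$. Consider the $\p^1$-bundle $W=Q\times_HU\to Q$ and its evaluation map $e:W\to X$. The diagonal section $\sigma$ is contracted to $x$, and its normal bundle is $\Lambda|_Q=\cO_Q(-1)$. So $W\setminus\sigma$ is a torsor under the line bundle $\cO_Q(1)$. As $H^1(Q,\cO_Q(1))=0$, there is a section $\sigma'$ disjoint from $\sigma$, with normal bundle $\cO_Q(1)$. Let $j:Q\to X$ be the restriction of $e$ to $\sigma'$.

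The classes $e^*h$ and $[\sigma']$ are equal, since both have degree $1$ on the fibers of $W\to Q$ and restrict to zero on $\sigma$. The cycle $D=e_*W$ is a divisor on $X$, of class $d\,h$, where $d=D\cdot\ell$. Therefore
\begin{equation}\label{class}
j^*h=\lambda,\qquad j_*[Q]=e_*e^*h=d\,h^2.
\end{equation}

The map $e$ is an immersion outside $\sigma$. Indeed, let $u\in Q$, and let $f:\ell\to X$ be the member containing $u$, which is standard. Then $f$ is an immersion, and $T_uQ=H^0(N_f(-u))$ by \eqref{ev}. At a point $u'\neq u$ of $\ell$, the differential of $e$ induces the evaluation map $H^0(N_f(-u))\to N_f|_{u'}$. This is injective, because a nonzero section of $N_f$ has at most one zero.

Hence $j^*T_X$ has a filtration whose quotients are $T_Q$, the normal bundle $\cO_Q(1)$ of $\sigma'$, and one more line bundle. The last of these has first Chern class $n\lambda-(n-2)\lambda-\lambda=\lambda$. Thus
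\begin{equation}\label{todd}
j^*\td(X)=\td(Q)\,\td(\cO_Q(1))^2.
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with $Q_n$.}
By \eqref{class} and \eqref{todd},
\[
d\cdot P''(t)=\int_X d\,h^2\exp(th)\,\td(X)=\int_Q\exp(t\lambda)\,\td(Q)\,\td(\cO_Q(1))^2.
\]
The inclusion of $Q$ in $Q_n$ as a linear section also satisfies \eqref{class} and \eqref{todd}, with $d=1$. So the right-hand side equals $P_0''(t)$, and
\[
\varphi=d\cdot P-P_0
\]
is a polynomial of degree at most $1$.

We have $\chi(\cO_X)=1$ and, by Serre duality, $\chi(K_X)=(-1)^n$. Let $M$ be the ample line bundle of Lemma~\ref{M}. Then $H^k(M^{-1})=0$ for $k<n$ by Kodaira vanishing. Also $H^n(M^{-1})=H^0(K_X\otimes M)^*=0$, because $K_X\otimes M$ has degree $2-n<0$. Thus $P$ takes the values $1$, $0$, $(-1)^n$ at $t=0,-2,-n$. So does $P_0$, and therefore
\[
\varphi(0)=d-1,\qquad\varphi(-2)=0,\qquad\varphi(-n)=(-1)^n(d-1).
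\]
The first two values give $\varphi(t)=(d-1)(1+t/2)$. The third then reads
\[
(d-1)\Big(1-\frac n2-(-1)^n\Big)=0.
\]
The second factor equals $-n/2$ for even $n$, and is not an integer for odd $n$. Hence $d=1$ and $P=P_0$.

So $L=\cO_X(D)$ is ample and has Hilbert polynomial $P_0$. It follows that $L^n=2$ and, by Kodaira vanishing, that $h^0(L)=P_0(1)=n+2$.
\end{proof}

\section{Hyperquadrics and quadric bundles}\label{sec:bundles}

One classical criterion will identify both the general and the special fibers. We include a short proof.

\begin{lemma}[\cite{KO}, \cite{Fuj}]\label{degree2}
Let $F$ be an integral projective scheme of dimension $n\geq1$, and $L$ an ample line bundle on $F$ with $L^n=2$ and $h^0(L)\geq n+2$. Then $F$ is isomorphic to a hyperquadric in $\p^{n+1}$, in such a way that $L=\cO_F(1)$.
\end{lemma}

\begin{proof}
Choose $n+2$ independent sections of $L$. Let $\Gamma\subset F\times\p^{n+1}$ be the closure of the graph of the rational map that they define, and let $Z\subset\p^{n+1}$ be its image. Put $k=\dim Z\leq n$. Since $Z$ is irreducible and nondegenerate, $\deg Z\geq n+2-k$.

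Let $A$ and $B$ be the pullbacks of $L$ and $\cO(1)$ to $\Gamma$. They are nef, $A+B$ is ample, and $A$ is ample on the fibers of $\Gamma\to Z$. Moreover $A-B$ is the class of an effective Cartier divisor $G$, the preimage of the base scheme. Hence
\[
2=A^n\geq A^{n-1}B\geq\dots\geq A^{n-k}B^k\geq\deg Z\geq n+2-k\geq2,
\]
and equality holds throughout. So $k=n$, $Z$ is a hyperquadric, and $\Gamma\to Z$ is birational. Furthermore $A^{n-1-i}B^i\cdot G=0$ for $0\leq i\leq n-1$. This gives $(A+B)^{n-1}\cdot G=0$, that is, $G=0$.

The chosen sections thus define a birational morphism $F\to Z$, which is finite because $L$ is ample. An integral hyperquadric is normal, so this morphism is an isomorphism.
\end{proof}

Proposition~\ref{RR} and Lemma~\ref{degree2} prove Theorem~\ref{mok}. We turn to degenerations.

\begin{prop}\label{limit}
Let $\pi:X\to Y$ be a flat projective morphism of smooth quasi-projective varieties. Suppose that all fibers are integral and that the general fiber is isomorphic to $Q_n$, with $n\geq3$. Then every fiber $X_y$ is a hyperquadric, on which $-K_X$ restricts to $\cO(n)$.
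\end{prop}

\begin{proof}
Fix $y\in Y$. As $X_y$ is reduced, $\pi$ is smooth at some point of $X_y$. After replacing $Y$ by a connected \'etale neighborhood of $y$, we may therefore assume that $\pi$ has a section $s$.

Let $Y_0\subset Y$ be a dense open set over which the fibers are smooth quadrics. The lines in these fibers are parametrized by a relative Hilbert scheme, which is proper over $Y_0$. So the lines that meet $s(Y_0)$ sweep out a closed subset of $\pi^{-1}(Y_0)$. Its fiber over $t$ is the tangent hyperplane section of $X_t$ at $s(t)$, which is irreducible of dimension $n-1$. Its closure in $X$ is thus a prime divisor $D$. The general fiber of $D\to Y$ is reduced, so $L=\cO_X(D)$ restricts to $\cO(1)$ on the general fiber of $\pi$.

Let $A$ be any line bundle on $X$, and let $\cO(a)$ be its restriction to the general fiber. By semicontinuity, both $A\otimes L^{-a}$ and its dual have nonzero sections on $X_y$. Since $X_y$ is integral, this forces $A|_{X_y}\cong L^a|_{X_y}$. Taking $A$ to be $\pi$-ample, we see that $L|_{X_y}$ is ample. Taking $A=\cO_X(-K_X)$, we see that $-K_X$ restricts to the $n$-th power of $L|_{X_y}$.

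Finally, $L|_{X_y}$ has degree $2$ by flatness, and $h^0(L|_{X_y})\geq n+2$ by semicontinuity. Now apply Lemma~\ref{degree2}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We are in the setting of Notation~\ref{setup}, with $n=\dim\cC_x+2\geq3$. In particular $\tilde H_x$ is irreducible. Let $\pi^\circ:X^\circ\to Y^\circ$ be the quotient described in \ref{quotient}. It is projective, and it is flat because it is an equidimensional morphism of smooth varieties. Its general fiber $F$ is a Fano manifold of Picard number $1$.

The members of $H$ through a general point $x$ of $F$ lie in $F$. They are free in $X$, and hence in $F$, since the normal bundle of $F$ is trivial. Let $H_F$ be the component of $\rat(F)$ containing one of them. By \ref{free}, it is a covering family of $F$ and its members belong to $H$. Conversely, for general $x\in F$, the members of $H$ through $x$ form an irreducible family of free curves in $F$, one of which is in $H_F$. So all of them are in $H_F$. Thus $H_F$ is a minimal covering family of $F$, and its variety of minimal rational tangents at $x$ is $\cC_x$.

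Applying Lemma~\ref{M}, Proposition~\ref{RR} and Lemma~\ref{degree2} to $F$, we get $F\cong Q_n$. By Proposition~\ref{limit}, $\pi^\circ$ is a quadric bundle, and $-K_X$ restricts to $\cO(n)$ on every fiber. A member of $H$ that meets $X^\circ$ lies in a fiber and has anticanonical degree $n$. It is therefore a line in that fiber.
\end{proof}

\end{document}
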